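# Symplectic surfaces and transverse bridge position: a proof without diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert-Cole proved that a surface of degree $d>0$ and genus $\frac12(d-1)(d-2)$ in $\mathbb{CP}^2$ is isotopic to a symplectic surface if and only if it is isotopic into transverse bridge position. We give a simpler proof, with no diagrams, no braid monodromy and no classification of transverse links. In one direction we squeeze the surface towards an explicit sphere. In the other we pull it back by a map that truncates the moduli of the homogeneous coordinates.

## 1. Introduction

Write points of $\mathbb{CP}^2$ as $[z_0:z_1:z_2]$, with $z_j=\sqrt{p_j}\,e^{\mathrm i\theta_j}$ and $p_0+p_1+p_2=1$. Up to scale, the Fubini–Study form is $\omega=\sum dp_j\wedge d\theta_j$. The standard trisection consists of three bidiscs, three solid tori and a torus:
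$$Z_i=\{|z_i|=\max_j|z_j|\},\qquad H_{ij}=Z_i\cap Z_j,\qquad \Sigma=Z_0\cap Z_1\cap Z_2 .$$

Closed surfaces are smooth, embedded, connected and oriented. A surface $K$ is in *bridge position* if it is transverse to $\Sigma$ and to the $H_{ij}$, meets each $H_{ij}$ in a trivial system of arcs, and meets each $Z_i$ in a trivial system of discs. The number of arcs in $H_{ij}$ is the *bridge index*.

Here *trivial* means simultaneously boundary-parallel, after rounding the corner of $Z_i$. By transversality, the choice of rounding does not matter. A trivial disc system in a 4-ball is the same as a boundary connected sum of *standard pairs* $(D^2\times D^2,D^2\times0)$.

The level sets of $\theta_j-\theta_i$ foliate $H_{ij}$ by holomorphic discs. A bridge position is *transverse* if the following holds for all $i\ne j$.

> **(T)** $d(\theta_j-\theta_i)>0$ on $K\cap H_{ij}$, oriented as part of the boundary of $K\cap Z_i$.

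Equivalently, $z_j/z_i$ restricted to $K$ is an orientation-preserving local diffeomorphism at every point of $K\cap H_{ij}$.

**Theorem** (Lambert-Cole [LC1, Theorem 1.1]). *Let $K\subset\mathbb{CP}^2$ have degree $d>0$ and genus $\frac12(d-1)(d-2)$. Then $K$ is smoothly isotopic to a symplectic surface if and only if it is smoothly isotopic into transverse bridge position.*

### Previous work

The only earlier proof I know is the original one. Related later results put symplectic surfaces in bridge position by a symplectic isotopy [LMS] and treat surfaces in Weinstein domains [ACRZ].

For "only if", [LC1] passes from Gromov's pencil to a factorization of the full twist, then to Rudolph's band presentation, then to a torus diagram. It stabilizes the diagram at the crossings, recognizes three unlinks, and identifies the surface of the diagram with the original one.

For "if", it normalizes the bridge points and imports two propositions from [LC2]. One says that Stein approximations of the $Z_i$ cut the surface in transverse links. The other computes the self-linking numbers from a torus diagram. It then uses the Bennequin inequality, the classification of transverse unlinks, and the uniqueness of trivial disc systems with given boundary.

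### What is new

* **Only if (§3).** One cabling construction replaces everything after Gromov's pencil. We check transverse bridge position for an explicit sphere, and the surface inherits it. This also gives bridge index $d\cdot\max(1,d^2-d-2)$, which depends only on $d$. The count $2d(d-1)$ in [LC1] is made before the stabilizations, whose number depends on the braid words.
* **If (§4).** We keep Lambert-Cole's outline: make the surface symplectic outside three balls, count, and fill the balls. An explicit map replaces the bridge-point model and the Stein approximations. The count is a short Chern class computation. The symplectic discs are graphs over the boundary-parallel discs we are given, so neither the classification theorem nor the uniqueness theorem is needed.

Like the original, the proof rests on Gromov's pencil and on the tightness of $S^3$. It uses no result of [LC1] or [LC2].

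## 2. Quoted results

Besides basic differential topology and the theorems of Moser, Gray and Poincaré–Bendixson, we use three classical facts.

**(G) Pencils** ([Gr, 2.4.A]; see also [S, §§2.F, 3.A] and [KK, §4]). Let $J_t$ be a smooth path of $\omega$-compatible almost complex structures on $\mathbb{CP}^2$, standard near a point $o$. Blow up $o$. The proper transforms of the $J_t$-holomorphic lines through $o$ are the fibres of a smooth fibration $\pi_t$ onto the exceptional curve. It is the identity on that curve and depends smoothly on $t$.

**(L) Tangencies** ([M]; see also [S, §2.E]). Suppose two embedded $J$-holomorphic curves in an almost complex 4-manifold are tangent at a point and do not coincide near it. Take centred coordinates $(x,y)\in\mathbb R^2\times\mathbb R^2$ in which the first curve is $x=0$. After suitable linear identifications of the two factors with $\mathbb C$, the second is a smooth graph
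$$x=y^k+O(|y|^{k+1}),\qquad k\ge2.\tag{1}$$

**(E) Elimination of sinks** ([B], [E]; see the proof of the Bennequin inequality in [Ge, §4.6]). Let $\Delta$ be an embedded oriented disc in the standard contact sphere $(S^3,\ker\alpha)$, with $\alpha>0$ on $\partial\Delta$. Given a positive area form $\Omega$, define the characteristic vector field $X$ by $\iota_X\Omega=\alpha|_\Delta$. It points outward along $\partial\Delta$, and its divergence is nonzero at its zeros.

After an isotopy of $\Delta$, fixed near $\partial\Delta$ and supported in any given neighbourhood of $\Delta$, the field $X$ has nondegenerate zeros and has no sinks, closed orbits or saddle connections. The self-linking number is then
$$\operatorname{sl}(\partial\Delta)=-1-2h_-,$$
where $h_-$ is the number of saddles of negative divergence.

## 3. From symplectic to transverse

Let $o=[0:0:1]$. The projection $\pi[z]=[z_0:z_1]$ makes $N=\mathbb{CP}^2\setminus\{o\}$ a line bundle over $\mathbb{CP}^1$. In the affine coordinates $x=z_1/z_0$, $y=z_2/z_0$ it is $(x,y)\mapsto x$.

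We first present $K$ as a branched cover of the zero section. We then move that section so that the trisection cuts it into many discs, each containing at most one critical value, and squeeze $K$ towards it. Part (a) below is well known [KK], and so is the idea of squeezing a braided surface [AK].

**Lemma 1.** *Every symplectic surface is isotopic to a surface $K\subset N$ with the following properties.*

*(a) Outside a finite set, $\pi|_K$ is an orientation-preserving local diffeomorphism.*

*(b) Let $U\subset\mathbb{CP}^1$ be a disc with no critical value on its boundary and at most one inside. Then the part of $K$ over $U$ is a trivial disc system in $U\times D$, where $D$ is a large disc in the fibre.*

*Proof.* (a) Rotate $K$ so that it misses $o$. Choose a path $J_t$ as in (G), with $J_0$ standard and $K$ holomorphic for $J_1$. Ehresmann's theorem gives an isotopy $\psi_t$ of the blow-up, fixing the exceptional curve, with $\pi_t\circ\psi_t=\pi$. Replace $K$ by $\psi_1^{-1}(K)$.

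Now $K$ and the fibres of $\pi$ are holomorphic for $\psi_1^*J_1$, so their transverse intersections are positive. The closed surface $K$ does not lie in a fibre. So at each tangency it has the form (1), and the tangencies are isolated.

(b) Shrink $U$ towards its critical value, or towards any interior point if there is none. This does not change the pair up to diffeomorphism. Cut $D$ along arcs into discs $D_l$, each containing one point of $K$ over the chosen point. When $U$ is small, $K$ misses the walls $U\times\partial D_l$. So the pair is a boundary connected sum of the pieces in the $U\times D_l$.

At a transverse point, the piece is a graph over $U$, so it is standard. At a tangency, shrink the piece to $\{|x|\le r^k,\ |y|\le2r\}$ in the coordinates of (1), and rescale it to $\{|x|\le1,\ |y|\le2\}$. As $r\to0$, the surface converges smoothly to $x=y^k$. The flow $(x,y)\mapsto(e^{-kt}x,e^{-t}y)$ preserves this curve and identifies the pair with a small round ball about a smooth point of it. So this piece is also standard. ∎

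The next lemma is an explicit model of a line with perturbations in the sense of [MZ].

**Lemma 2.** *For every $n\ge1$ there is a section $\sigma$ of $N$ whose image $S$ is in transverse bridge position, with bridge index $n$ and with $n+2$ discs in total.*

*Proof.* Choose distinct unit complex numbers $\zeta_1,\dots,\zeta_n$ with positive real parts. For $a$ slightly less than $2$, put
$$\ell_m(x)=\frac{1+x/\zeta_m}{a},\qquad \Lambda_m=\{x:\ |\ell_m(x)|\ge\max(1,|x|)\}.$$
The set $\Lambda_m$ is a lune bounded by two circular arcs, one inside the unit circle and one outside. By the triangle inequality, it shrinks to $\zeta_m$ as $a\to2$. Choose cutoff functions $0\le\rho_m\le1$ with disjoint compact supports and with $\rho_m=1$ near $\Lambda_m$. Let $S$ be the graph of
$$y=\sigma(x)=\sum_m\rho_m(x)\,\ell_m(x).$$

Outside the lunes, $|\sigma|<\max(1,|x|)$. So $S\cap Z_2$ consists of $n$ discs, lying over the lunes. The rest of $S$ consists of one disc in $Z_0$, where $|x|\le1$, and one in $Z_1$, where $|x|\ge1$.

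Condition (T) holds along $H_{01}$ because $x$ is an oriented coordinate on $S$. Near $H_{02}$ and $H_{12}$, the surface agrees with the complex lines $y=\ell_m(x)$. Both $y$ and $y/x$ are holomorphic coordinates on these lines, so (T) holds there too. The circles $|x|=1$ and $|\ell_m|=1$ cross transversely, so $S$ is transverse to $\Sigma$.

For triviality, consider a disc in a bidisc $\{|u|,|v|\le1\}$ that is a graph over a region of the $u$-plane. Suppose that, for some constant $\zeta$, we have $\operatorname{Re}(v/\zeta)>0$ at its points with $|v|=1$. Slide each of its points in the direction $(0,\zeta)$ until $|v|=1$. The resulting segments are disjoint. They sweep out a boundary parallelism for the disc, and one for each of its arcs in the face $|u|=1$.

Over $\Lambda_m$, the point $(x,y)\in S$ is close to $(\zeta_m,1)$. So this observation applies in each of the following cases.

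| Disc | $(u,v)$ | $\zeta$ | Arcs treated |
|---|---|---|---|
| in $Z_0$ | $(x,\ y)$ | $1$ | in $H_{01}$ |
| in $Z_1$ | $(1/x,\ y/x)$ | $1$ | in $H_{01}$ |
| $m$-th in $Z_2$ | $(1/y,\ x/y)$ | $\zeta_m$ | in $H_{02}$ |
| $m$-th in $Z_2$ | $(x/y,\ 1/y)$ | $1$ | in $H_{12}$ |

In the last two rows the segments stay near $(x,y)=(\zeta_m,1)$, so those for different $m$ are disjoint. ∎

### Proof of "only if"

Take $K$ as in Lemma 1. Take $S$ as in Lemma 2, with $n+2$ at least the number of critical values of $\pi|_K$. The discs of $S$ divide $\mathbb{CP}^1$ into $n+2$ regions. By an isotopy of $\mathbb{CP}^1$, lifted to the bundle $N$ and applied to $K$, move the critical values into the interiors of distinct regions.

Since $S$ is transverse to the trisection, it has a tubular neighbourhood that meets each $Z_i$ in a union of fibres: choose the projection to $S$ to preserve $|z_j/z_i|$ near $H_{ij}$. By uniqueness of tubular neighbourhoods, we can parametrize it by an embedding $\Psi:N\to\mathbb{CP}^2$ that equals $\sigma$ on the zero section and is isotopic to translation by $\sigma$. Hence
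$$K_\varepsilon=\Psi(\varepsilon K)$$
is isotopic to $K$, where $\varepsilon>0$ acts by scaling the fibres. We check that $K_\varepsilon$ is in transverse bridge position for small $\varepsilon$.

*Transversality.* As $\varepsilon\to0$, the map $q\mapsto\Psi(\varepsilon q)$ converges smoothly on $K$ to $\sigma\circ\pi$. The points it sends to $H_{ij}$ form a compact set that is independent of $\varepsilon$ and contains no critical point. On this set, $(z_j/z_i)\circ\sigma\circ\pi$ is an orientation-preserving local diffeomorphism. So (T) holds for small $\varepsilon$. Also $K_\varepsilon$ is transverse to $\Sigma$, because $K$ is transverse to the fibres over $S\cap\Sigma$.

*Arcs.* Over an arc $\tau$ of $S\cap H_{ij}$, the surface $K_\varepsilon$ is a $d$-strand braid in a thin tube around $\tau$. Letting its endpoints move, straighten it into $d$ copies of $\tau$, pushed off normally to a disc that makes $\tau$ boundary-parallel. Parallel copies of these discs show that $K_\varepsilon\cap H_{ij}$ is trivial.

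*Discs.* Write $(Z_i,S\cap Z_i)$ as a boundary connected sum of standard pairs $(U\times D^2,U\times0)$. By uniqueness of tubular neighbourhoods, we may assume that their fibres agree near $U\times 0$ with those of $\Psi$. Then $(Z_i,K_\varepsilon\cap Z_i)$ is a boundary connected sum of pairs as in Lemma 1(b), so it is trivial. ∎

By Riemann–Hurwitz there are at most $2d-\chi(K)=d^2-d$ critical values. So we may take $n=\max(1,d^2-d-2)$, and the bridge index of $K_\varepsilon$ is $dn$.

## 4. From transverse to symplectic

Let $K$ be in transverse bridge position, with $\chi(K)=3d-d^2$. After a small perturbation, $K$ misses the core circles of the $H_{ij}$. Put
$$B_i=\{p_i\ge2/3\}\subset\operatorname{int}Z_i,\qquad \lambda_i=\sum_jp_j\,d(\theta_j-\theta_i).$$
In the chart where $z_i$ is real and positive, $B_i$ is a round ball in $\mathbb C^2$ and $\lambda_i$ is the radial Liouville form for $\omega$.

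### Step 1. Truncate the coordinates

Fix a small $\delta>0$. Choose a smooth function $\kappa:[0,\infty)\to[0,1]$ with $\kappa(r)=r$ near $0$, with $\kappa'>0$ on $[0,\delta)$, and with $\kappa=1$ on $[\delta,\infty)$. For $0\le t\le1$ and unit vectors $z$, put
$$\kappa_t(r)=(1-t)\kappa(r)+tr,\qquad c_t[z]=\big[\kappa_t(|z_j|)\,e^{\mathrm i\theta_j}\big]_{j=0,1,2}.$$

The map $c_1$ is the identity. For $t>0$, the map $c_t$ is a diffeomorphism preserving each $Z_i$. To invert it at $[w]$, solve $\sum_j\kappa_t^{-1}(\mu|w_j|)^2=1$ for $\mu>0$. The left side increases from $0$ to $\infty$ with positive derivative.

The smooth map $c_0$ has three kinds of behaviour, up to permuting the indices.

1. Where only $|z_0|\ge\delta$, it is a diffeomorphism onto $\operatorname{int}Z_0$. This region lies in $\operatorname{int}B_0$.
2. Where only $|z_0|,|z_1|\ge\delta$, use coordinates $(p_1,\theta_1,z_2)$ with $\theta_0=0$. Then $c_0=[1:e^{\mathrm i\theta_1}:\kappa(|z_2|)e^{\mathrm i\theta_2}]$. This is a submersion onto $\operatorname{int}H_{01}$ that forgets $p_1$.
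3. Where all $|z_j|\ge\delta$, it is the submersion onto $\Sigma$ that forgets all the $p_j$.

So every $c_t$, including $c_0$, is transverse to $K$. The surfaces $c_t^{-1}(K)$ therefore form an isotopy from $K$ to
$$F=c_0^{-1}(K).$$
In region 2, $F$ consists of *strips*, one for each arc of $K\cap H_{01}$, on which $(\theta_1,z_2)$ follows a curve and $p_1$ is free. In region 3, it consists of *triangles*, one for each point of $K\cap\Sigma$, on which the angles are constant. (Compare the Lagrangian surfaces of [BGL].) In particular, $F$ is transverse to each $\partial B_i$. Put
$$A=F\setminus\bigcup_i\operatorname{int}B_i,\qquad L_i=\partial(F\cap B_i).$$

Each $F\cap B_i$ is a trivial disc system. To see this, note that $\partial c_t(B_0)$ lies over a decreasing curve in the $(|x|,|y|)$-plane. As $t\to0$, this curve tends to the top and right sides of the unit square, smoothly away from the corner. So for small $t>0$, the ball $c_t(B_0)$ is $Z_0$ with its corner rounded, and $c_t^{-1}(K)\cap B_0$ is trivial. By transversality to $\partial B_0$, the same holds at $t=0$.

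### Step 2. The surface outside the balls

On the triangles, $\omega$ and the $\lambda_i$ vanish.

On a strip in region 2, $\omega=dp_1\wedge d\theta_1$, which is nonzero by (T). It is in fact positive. Indeed, for $t>0$ the map $c_t$ preserves the angles and the $Z_i$. So in the limit $\theta_1$ still increases along the arc where the strip crosses $H_{01}$, oriented as boundary of $F\cap Z_0$. And $\partial/\partial p_1$ points out of $Z_0$.

The vector $\partial/\partial p_1$ also points out of $B_0$, so $d\theta_1>0$ on the part of $L_0$ in this strip. By (T), we have $|d\theta_2|\le C\,d\theta_1$ along $K\cap H_{01}$, with $C$ independent of $\delta$. Since $c_0$ preserves the angles, on this part of $L_0$ we get
$$\lambda_0=p_1\,d\theta_1+p_2\,d\theta_2\ \ge\ \big(\tfrac13-\delta^2-C\delta^2\big)\,d\theta_1>0$$
for small $\delta$. By symmetry, $\omega\ge0$ on $A$ and $\lambda_i\ge0$ on $L_i$, with equality only on the triangles.

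On each triangle, take a primitive of a positive area form. Add an exact form to make it positive on the three disjoint segments where the triangle meets the $L_i$. Extend these forms to a 1-form $\beta$ on $\mathbb{CP}^2$, and put
$$\omega'=\omega+\varepsilon\,d\beta,\qquad\lambda_i'=\lambda_i+\varepsilon\beta .$$
For small $\varepsilon>0$, compactness gives
$$\omega'>0\ \text{ on }A,\qquad \lambda_i'>0\ \text{ on }L_i.\tag{2}$$
By Gray's theorem, $\alpha=\lambda_i'|_{\partial B_i}$ defines the standard contact structure up to isotopy. By Moser's theorem, it suffices to make $F$ symplectic for $\omega'$.

The Liouville flow of $\lambda'_i$ embeds $(-\infty,r_0)\times\partial B_i$ for some $r_0>0$, with $\lambda_i'=e^r\alpha$ and with $r\le0$ inside $B_i$. We make $F$ cylindrical near $r=0$. Parametrize it there as $(r,\gamma(r,s))$, where $s$ runs along $L_i$. If we replace $\gamma(r,s)$ by $\gamma(h(r),s)$, the pullback of $\omega'$ becomes
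$$e^r\big(\alpha(\gamma_s)+h'(r)\,d\alpha(\gamma_r,\gamma_s)\big)\,dr\wedge ds .$$
By (2), near $r=0$ the bracket is positive for $h'=0$ and for $h'=1$. So it is positive for $0\le h'\le1+\eta$, for some $\eta>0$. Choose such an $h$ that vanishes near $0$ and equals $r$ outside a short interval. Now $\partial_r$ is tangent to $F$ near $L_i$, and (2) still holds.

### Step 3. Count

The discs of $F\cap B_i$ are parallel to disjoint discs in $\partial B_i$. Let $\Delta$ range over these discs, for all three values of $i$. Apply (E) to each, keeping them disjoint. We show that $h_-=0$ for every $\Delta$.

On each $\partial B_i$, choose a nowhere-zero section $v$ of $\ker\alpha$. By (2), $v$ frames the normal bundle $\nu$ of $A$ along $\partial A$. Let $e$ be the relative Euler number of $\nu$. The corresponding number for the disc of $F$ bounded by $\partial\Delta$ is the linking number of $\partial\Delta$ with its push-off along $v$, which is $\operatorname{sl}(\partial\Delta)$. Hence
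$$d^2=e+\sum_\Delta\operatorname{sl}(\partial\Delta).\tag{3}$$

Choose an $\omega'$-compatible almost complex structure that makes $TA$ complex. The line bundle $\det_{\mathbb C}T\mathbb{CP}^2$ has degree $3d$ on $F$. Along $\partial B_i$, the vectors $\partial_r$ and $v$ span a Lagrangian plane, so $\partial_r\wedge v$ is a nowhere-zero section of this bundle. It extends over $B_i$ without zeros, since $\pi_3(S^1)=0$. Over $A$ the bundle is $TA\otimes\nu$, and along $\partial A$ the section is $\partial_r\otimes v$. Hence
$$3d=\chi(A)+e.\tag{4}$$

The number of discs is $\chi(F)-\chi(A)$. So (E), (3) and (4) give
$$-2\sum_\Delta h_-=\sum_\Delta\big(\operatorname{sl}(\partial\Delta)+1\big)=d^2-3d+\chi(F)=0 .$$
There are no sinks either, so on every $\Delta$ the field $X$ has positive divergence at all its zeros.

### Step 4. Lift the discs

We find a function $f>0$ on $\Delta$ with $d(f\alpha)>0$. Such rescalings are due to Giroux [Gi], and here averaging produces one directly.

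Let $\phi_t$, for $t\ge0$, be the flow of $-X$, and write $\phi_t^*\Omega=j_t\,\Omega$. By Poincaré–Bendixson, every orbit converges to a zero of $X$. The divergence is positive there, so $j_t\to0$ pointwise. By compactness there is $t_0$ such that every point has $j_t<\frac12$ for some $t\in[1,t_0]$. Cutting an orbit into such time intervals and using the chain rule shows that $j_t\to0$ uniformly.

Choose $T$ with $j_T<1$ everywhere, and put $f=\int_0^Tj_t\,dt$. Then
$$d(f\alpha|_\Delta)=\mathcal L_X(f\Omega)=-\int_0^T\frac{d}{dt}\phi_t^*\Omega\;dt=(1-j_T)\,\Omega>0 .$$
Multiply $f$ by a positive constant so that $f<1$.

The graph $r=\log f$ over $\Delta$ lies in $B_i$. It is symplectic, because $e^r\alpha$ pulls back to $f\alpha$. Join its boundary to $\{0\}\times\partial\Delta$ by the annulus in $\mathbb R\times\partial\Delta$, which is symplectic by (2). Round the corner inside the 3-manifold $\mathbb R\times\Delta$. The result is still symplectic: in a 3-manifold, positivity of a 2-form on a cooriented plane is a linear inequality on its conormal.

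The new discs are disjoint pushed-in copies of the discs $\Delta$. So they are isotopic rel boundary to the discs of $F\cap B_i$. Both systems are cylindrical near the boundary, so by uniqueness of collars the isotopy can be taken to fix a neighbourhood of the boundary. Doing this in all three balls isotopes $F$ to an $\omega'$-symplectic surface. This proves "if", and with it the theorem. ∎
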